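\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity of Minimal Graphs]
{A Short Proof of the Optimal Regularity\\ of Minimal Graphs in the Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Han, Shen and Wang proved that a minimal graph in the hyperbolic space over a bounded
mean convex $C^2$-domain $\Omega\subset\mathbb R^n$ belongs to $C^{\frac1{n+1}}(\bar\Omega)$,
with an explicit bound on the H\"older semi-norm. We prove this theorem, with the same bound,
by applying the second derivative test to one function of two points.
The argument also gives their $C^{1/2}$-estimate in intersections of strictly mean convex domains,
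without the assumption of convexity.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-Intro}

Complete area-minimizing hypersurfaces in $\mathbb H^{n+1}$ with a prescribed boundary at infinity
were constructed by Anderson \cite{Anderson1982}, \cite{Anderson1983}, and their regularity at infinity
was investigated by Hardt and Lin \cite{HardtLin1987}. In the upper half-space model, the graph of a
function $f$ over a bounded domain $\Omega\subset\mathbb R^n$, $n\ge2$, is minimal and asymptotic to
$\partial\Omega$ when
\begin{align}\label{eq-main}
\begin{split}
\Delta f-\frac{f_if_j}{1+|\nabla f|^2}f_{ij}+\frac nf&=0\quad\text{in }\Omega,\\
f&=0\quad\text{on }\partial\Omega,\\
f&>0\quad\text{in }\Omega.
\end{split}
\end{align}
We write $H_{\partial\Omega}$ for the sum of the principal curvatures of $\partial\Omega$ with respect
to the inner normal, so that $H_{\partial\Omega}>0$ for a ball. By the work of Lin \cite{Lin1989},
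the problem \eqref{eq-main} is uniquely solvable in $C(\bar\Omega)\cap C^\infty(\Omega)$ for $C^2$-domains
with $H_{\partial\Omega}\ge0$, and the solution is in $C^{1/2}(\bar\Omega)$ if $H_{\partial\Omega}>0$.
Han, Shen and Wang \cite{HSW2016} determined the global regularity when $H_{\partial\Omega}$ is allowed to vanish.

The purpose of this paper is to give a short, self-contained proof of their main result,
Theorem 1.1 in \cite{HSW2016}, which reads as follows.

\begin{theorem}\label{thrm-main}
Let $f\in C(\bar\Omega)\cap C^\infty(\Omega)$ solve \eqref{eq-main} in a bounded $C^2$-domain
$\Omega\subset\mathbb R^n$ with $H_{\partial\Omega}\ge0$. Then $f$ belongs to
$C^{\frac1{n+1}}(\bar\Omega)$, and
$$[f]_{C^{\frac1{n+1}}(\bar\Omega)}\le\big[(n+1)\operatorname{diam}(\Omega)^n\big]^{\frac1{n+1}}.$$
\end{theorem}

Domains with a flat boundary portion show that no larger exponent is possible; see Remark 2.3 in \cite{HSW2016}.

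The proof in \cite{HSW2016} rests on a pointwise bound for $f^n\sqrt{1+|\nabla f|^2}$.
That bound is derived from a barrier near $\partial\Omega$, the boundary expansions of Han and Jiang
\cite{HanJiang2014}, a maximum principle for the differentiated equation, and an approximation by smooth
mean convex domains. For convex domains, Jian and Li \cite{JianLi2019} found another proof, with a
different constant, which combines barriers with the concavity of $f$.

We estimate the modulus of continuity directly and need no gradient bound. Let $\psi$ be the increasing solution of the
equation in one variable which rises from $0$ to $\max f$, continued as a constant. We examine a positive maximum of
$$f(x)-f(y)-\psi(|x-y|).$$
If $y\in\Omega$, we translate the solution by $x-y$. If $y\in\partial\Omega$, we translate the boundary by $x-y$.
In both cases, the second derivative test contradicts the fact that $n/f$ is strictly decreasing in $f$.
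The boundary enters only through its mean curvature at the single point $y$.

The tools in this argument are known. Comparing a solution with its own translates is classical for
minimal graphs; see Chapter 12 in \cite{Giusti1984}. Functions of two points were used to estimate moduli of
continuity by Kruzhkov \cite{Kruzhkov1979} and by Ishii and Lions \cite{IshiiLions1990}.
The closest arguments known to us are those of Andrews and Clutterbuck \cite{AC2009} and Andrews and Xiong
\cite{AX2019}, who compare with one-dimensional solutions for parabolic equations and for nonsingular elliptic
equations, respectively. In particular, Theorem 9 in the arXiv version of \cite{AC2009} treats a parabolic
Dirichlet problem in smooth mean convex domains. There, a boundary estimate is proved first, through an
analysis of the distance function and its cut locus. Here, translating the boundary, a familiar device
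in geometric comparison arguments, replaces that step. We also note that the quantity estimated
in \cite{HSW2016} is the first integral which defines our function $\psi$.

Another choice of $\psi$ gives the following result. It contains Theorem 1.2 in \cite{HSW2016},
where the domains $\Omega_i$ are required to be convex and the constant is not explicit.

\begin{theorem}\label{thrm-intersection}
Let $f\in C(\bar\Omega)\cap C^\infty(\Omega)$ solve \eqref{eq-main} in a bounded domain
$\Omega=\Omega_1\cap\cdots\cap\Omega_k$, where each $\Omega_i\subset\mathbb R^n$ is a $C^2$-domain with
$H_{\partial\Omega_i}\ge h$ for a constant $h>0$. Then $f$ belongs to $C^{1/2}(\bar\Omega)$, and
$$[f]_{C^{1/2}(\bar\Omega)}\le\Big(\frac{2n}{h}\Big)^{1/2}.$$
\end{theorem}

Section \ref{sec-mean-convex} contains the complete proof of Theorem \ref{thrm-main}.
In Section \ref{sec-singular}, we allow singular boundaries and deduce Theorem \ref{thrm-intersection}.
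None of the results cited above is used in the proofs.

\section{Mean Convex Domains}\label{sec-mean-convex}

We write the equation in \eqref{eq-main} as
\begin{equation}\label{eq-a}
a_{ij}(\nabla f)f_{ij}=-\frac nf,\qquad a_{ij}(p)=\delta_{ij}-\frac{p_ip_j}{1+|p|^2}.
\end{equation}
The matrix $(a_{ij}(p))$ is the inverse of $(\delta_{ij}+p_ip_j)$, and so is positive definite.
We begin with the usual comparison at a point.

\begin{lemma}\label{lemma-touch}
Let $u$ and $v$ be positive $C^2$-solutions of \eqref{eq-a} near a point $z$.
If $u-v$ has a local maximum at $z$, then $u(z)\le v(z)$.
\end{lemma}

\begin{proof}
At $z$, we have $\nabla u=\nabla v$ and $\nabla^2u\le\nabla^2v$. Hence, $-n/u\le-n/v$ at $z$ by \eqref{eq-a}.
\end{proof}

As in \cite{HSW2016}, hemispheres bound the height of any solution $f$ of \eqref{eq-main}.
Take $x_0\in\Omega$ and $R>\operatorname{diam}(\Omega)$. The function $v=(R^2-|x-x_0|^2)^{1/2}$ is positive
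on $\bar\Omega$, and it solves \eqref{eq-a} because $v_{ij}=-(\delta_{ij}+v_iv_j)/v$.
The difference $f-v$ is negative on $\partial\Omega$ and, by Lemma \ref{lemma-touch}, has no positive
maximum in $\Omega$. Thus $f\le v\le R$. Letting $R$ decrease to $\operatorname{diam}(\Omega)$, we get
\begin{equation}\label{eq-height}
M:=\max_{\bar\Omega}f\le\operatorname{diam}(\Omega).
\end{equation}

The next lemma is the main step. Only the case $h=0$ is needed for Theorem \ref{thrm-main}.

\begin{lemma}\label{lemma-two-point}
Let $f\in C(\bar\Omega)\cap C^2(\Omega)$ solve \eqref{eq-main} in a bounded $C^2$-domain $\Omega$ with
$H_{\partial\Omega}\ge h$, for a constant $h\ge0$. Let $\psi$ be a continuous nondecreasing function on
$[0,\infty)$ with $\psi(0)=0$. Suppose that, on the interval $\{s>0:\psi(s)<M\}$, the function $\psi$ is $C^2$ and
\begin{equation}\label{eq-ODE}
\psi'>0,\qquad\frac{\psi''}{1+\psi'^2}-h\psi'+\frac n\psi\le0.
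\end{equation}
Then,
$$|f(x)-f(y)|\le\psi(|x-y|)\quad\text{for all }x,y\in\bar\Omega.$$
\end{lemma}

\begin{proof}
Suppose not. Then the continuous function
$$Z(x,y)=f(x)-f(y)-\psi(|x-y|)$$
has a positive maximum over $\bar\Omega\times\bar\Omega$. Fix a maximum point $(x,y)$ and set $s=|x-y|$.
Since $f(x)>f(y)+\psi(s)$, we have $x\in\Omega$, $s>0$ and
\begin{equation}\label{eq-strict}
0<\psi(s)<f(x)\le M.
\end{equation}
In particular, \eqref{eq-ODE} holds on $(0,s]$.

{\it Case 1: $y\in\Omega$.} The translate $u(z)=f(z+x-y)$ solves \eqref{eq-a} near $y$, and
$$u(z)-f(z)=Z(z+x-y,z)+\psi(s)$$
has a local maximum at $z=y$. Lemma \ref{lemma-touch} gives $f(x)\le f(y)$, which contradicts $Z(x,y)>0$.

{\it Case 2: $y\in\partial\Omega$.} Since $f=0$ on $\partial\Omega$ and $\psi$ is strictly increasing on $[0,s]$,
a boundary point closer to $x$ than $y$ would give a larger value of $Z$. Hence, $B_s(x)\subset\Omega$, and
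$x-y$ points along the inner normal at $y$. Choose coordinates with $y=0$ and $x=se_n$. Near the origin,
$\partial\Omega$ is the graph $z_n=\varphi(z')$ of a $C^2$-function with
$$\varphi(0)=0,\qquad\nabla\varphi(0)=0,\qquad\Delta\varphi(0)=H_{\partial\Omega}(y)\ge h.$$

First, we move $x$ and keep $y$ fixed. The function $f(z)-\psi(|z|)$ has an interior maximum at $z=se_n$, so
\begin{equation}\label{eq-normal}
\nabla f(x)=\psi'(s)e_n,\qquad f_{nn}(x)\le\psi''(s).
\end{equation}
Next, we move both points by $(z',\varphi(z'))$. Their distance remains $s$, and the second point stays on
$\partial\Omega$, where $f=0$. Therefore,
\begin{equation}\label{eq-slide}
f\big(z',s+\varphi(z')\big)\le f(x)\quad\text{for all small }z',
\end{equation}
with equality at $z'=0$. Taking the Laplacian in $z'$ at $z'=0$, we obtain
\begin{equation}\label{eq-tangential}
\sum_{i<n}f_{ii}(x)\le-f_n(x)\Delta\varphi(0)\le-h\psi'(s).
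\end{equation}
Now we evaluate the equation at $x$. By \eqref{eq-normal}, \eqref{eq-tangential} and \eqref{eq-strict},
$$0=\sum_{i<n}f_{ii}(x)+\frac{f_{nn}(x)}{1+\psi'(s)^2}+\frac n{f(x)}
<-h\psi'(s)+\frac{\psi''(s)}{1+\psi'(s)^2}+\frac n{\psi(s)}.$$
This contradicts \eqref{eq-ODE}.
\end{proof}

It remains to choose $\psi$.

\begin{proof}[Proof of Theorem \ref{thrm-main}]
For $0\le t\le M$, set
$$G(t)=\int_0^t\frac{\tau^n\,d\tau}{\sqrt{M^{2n}-\tau^{2n}}}\ \ge\ \frac{t^{n+1}}{(n+1)M^n}.$$
The integral converges at $t=M$. Let $\psi$ be the inverse of $G$ on $[0,G(M)]$, and set $\psi=M$ on $[G(M),\infty)$.
On $(0,G(M))$, the function $\psi$ is smooth, $\psi'>0$, and
$$1+\psi'^2=\Big(\frac M\psi\Big)^{2n}.$$
Logarithmic differentiation gives $\psi''/(1+\psi'^2)=-n/\psi$, so \eqref{eq-ODE} holds with $h=0$.
Moreover, $G(\psi(s))\le s$ for all $s\ge0$, and hence $\psi(s)^{n+1}\le(n+1)M^ns$.
By Lemma \ref{lemma-two-point},
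\begin{equation}\label{eq-Holder}
|f(x)-f(y)|^{n+1}\le(n+1)M^n|x-y|\quad\text{for all }x,y\in\bar\Omega.
\end{equation}
The theorem follows from \eqref{eq-Holder} and \eqref{eq-height}.
\end{proof}

\section{Domains with Singularity}\label{sec-singular}

In Lemma \ref{lemma-two-point}, the boundary can be replaced by a hypersurface touching it from outside.
For $h\ge0$, we call a bounded domain $\Omega$ {\it $h$-mean convex} if, for each $y\in\partial\Omega$,
there is a $C^2$-domain $U\supset\Omega$, possibly unbounded, with $y\in\partial U$ and $H_{\partial U}(y)\ge h$.

\begin{lemma}\label{lemma-singular}
Lemma \ref{lemma-two-point} holds in every bounded $h$-mean convex domain, with no regularity assumption on $\partial\Omega$.
\end{lemma}

\begin{proof}
The previous proof is unchanged up to the inclusion $B_s(x)\subset\Omega$ in Case 2.
Let $U$ be the domain associated with $y$. Since $B_s(x)\subset U$, the vector $x-y$ points along the inner
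normal of $\partial U$ at $y$. We choose the same coordinates and let $\varphi$ represent $\partial U$ instead of
$\partial\Omega$. Then $\Delta\varphi(0)\ge h$ and \eqref{eq-normal} holds, so only \eqref{eq-slide} has to be checked.

For small $z'$, the point $w=(z',s+\varphi(z'))$ lies in $\Omega$, while $w-se_n\in\partial U$ does not.
The segment joining them contains a point $w^*\in\partial\Omega$, and $|w-w^*|\le s$. Hence,
$$f(w)-\psi(s)\le Z(w,w^*)\le Z(x,y)=f(x)-\psi(s).$$
This is \eqref{eq-slide}, and the contradiction follows as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm-intersection}]
Each point of $\partial\Omega$ lies on some $\partial\Omega_i$, so $\Omega$ is $h$-mean convex.
The function $\psi(s)=(2ns/h)^{1/2}$ satisfies $h\psi'=n/\psi$ and $\psi''<0$ for $s>0$.
Thus \eqref{eq-ODE} holds, and Lemma \ref{lemma-singular} gives the estimate.
\end{proof}

\begin{remark}
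By Lemma \ref{lemma-singular} with $h=0$, the estimate \eqref{eq-Holder}, and hence the conclusion of
Theorem \ref{thrm-main}, holds for any solution of \eqref{eq-main} in a bounded $0$-mean convex domain.
Bounded convex domains are of this type, with $U$ a half-space. This recovers the H\"older estimate in
Theorem 3.1 of \cite{HSW2016} without approximating the domain.
\end{remark}

\end{document}
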